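\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,text={16cm,23cm},centering]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Pointwise growth along rays and the strict selection of planar invasion fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spreading of instabilities in linear parabolic systems with constant coefficients on $\R^n$. For isotropic systems, Holzer and Scheel showed that the speed predicted by pinched double roots is maximal at transverse wavenumber $k=0$. We prove that the speed, multiplied by $\rme^{ak^2}$ for some $a>0$, is nonincreasing in $|k|$. This holds without genericity assumptions, and it also holds for the actual spreading speed, which double roots can overestimate. Localized disturbances spread radially at exactly the planar speed. For anisotropic systems, the supremum of the speed over $k$ is the support function of the spreading set. The proofs rest on the fact that, in any dimension, the pointwise growth rate is continuous in the velocity of the observer. In dimension one this answers a question of Holzer and Scheel.
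\end{abstract}

\section{Introduction}

A localized disturbance of an unstable state grows and spreads, and for pulled fronts the linearized equation predicts how fast it does so \cite{vS,AHS}. On the real line, the prediction comes from the pinching analysis of Briggs and Bers \cite{Bri,Bers}. Two further questions arise in higher dimensions:
\begin{enumerate}
\item Is the speed of a localized disturbance determined by one-dimensional problems?
\item Which transverse wavenumbers are present in the leading edge of an invasion?
\end{enumerate}

Our starting point is the work of Holzer and Scheel \cite{HS}. They distinguish three growth rates on the line. The \emph{pointwise} rate describes the actual growth of solutions, the \emph{right-sided} rate is adapted to the half-line, and the \emph{algebraic} rate is given by pinched double roots. Their main theorem concerns isotropic systems and perturbations with transverse wavenumber $k$. It states that the algebraic spreading speed attains its maximum at $k=0$. It remains the basis of linear predictions in the plane; see \cite{HJ} for a recent example.

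The theorem leaves three points open. First, algebraic speeds can exceed actual speeds, so it does not compare the actual speeds of planar and modulated perturbations. Its proof passes to a nearby generic dispersion relation, and actual growth rates can jump under such a perturbation. Second, the inequality is strict for generic systems, but strictness is lost in the limit, so that modulated fronts might keep up with planar ones. Third, it does not treat data that are localized in all directions. It is also left open in \cite[\S 8.1]{HS} whether pointwise and right-sided growth depend continuously on the speed of the frame.

For localized data, pinching criteria in several variables were developed by Brevdo \cite{Bre} and, using Lefschetz thimbles, by Morinaga and Yamada \cite{MY}. They decide which critical points of the dispersion relation contribute in a given frame. Measuring growth along rays for each transverse mode is common in numerical work on open flows \cite{DCH}. When a comparison principle holds, spreading sets are given by the Freidlin--G\"artner formula \cite{GF,Ros}. We use neither a comparison principle nor any assumption on critical points. There are three main results, each valid for all three growth rates.

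\paragraph{Planar Fronts are Strictly Fastest.}
In every unstable isotropic parabolic system there is $a>0$ such that
\[
s_+(k_2)\leq \rme^{-a(k_2^2-k_1^2)}\,s_+(k_1),\qquad 0\leq k_1<k_2,
\]
and localized data spread radially with speed $s_+(0)>0$ (Theorem \ref{t:3}). Reflection symmetry is not needed.

\paragraph{Transverse Modes Determine the Hull of the Spreading Set.}
Without any symmetry, the set $W$ of velocities at which an observer sees exponential growth has support function $\sup_k s_+(e,k)$ in the direction $e$ (Theorem \ref{t:2}).

\paragraph{Pointwise Growth is Continuous in the Frame.}
The growth rate along $x=vt$ is continuous in $v\in\R^n$ and gives uniform bounds on the fundamental solution. The set $W$ is semialgebraic (Theorem \ref{t:1}).

\paragraph{Outline.}
Section \ref{s:2} introduces three kernels and their growth rates, and Section \ref{s:3} proves continuity. Section \ref{s:4} identifies the rates with those of \cite{HS}. Section \ref{s:5} treats anisotropic spreading, and Section \ref{s:6} contains the result on isotropic systems. We close with a discussion in Section \ref{s:7}. Statements of \cite{HS} are numbered as in the arXiv version.

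\section{Growth along Rays --- Three Kernels}\label{s:2}

We fix notation in Section \ref{s:2.1} and define growth rates and speeds in Section \ref{s:2.2}.

\subsection{Setup}\label{s:2.1}

Consider
\begin{equation}\label{e:pde}
u_t=A(\nabla_x)u,\qquad u\in\C^N,\quad x\in\R^n,
\end{equation}
where $A$ is a complex matrix polynomial of degree $2m\geq2$ with principal part $A^{\rm top}$. We call $A$ \emph{parabolic} if all eigenvalues of $A^{\rm top}(\rmi q)$ have negative real part for $q\in\R^n\setminus\{0\}$. Such $A$ form an open subset $\mathcal P$ of the space of coefficients, which contains the systems of \cite{HS}.

Let $d(\lambda,\nu)=\det(\lambda-A(\nu))$. Throughout, $R$ stands for any one of the symbols
\[
R^{\rm p}=(\lambda-A(\nu))^{-1},\qquad
R^{\rm r}=\operatorname{tr}R^{\rm p}=\frac{\partial_\lambda d}{d},\qquad
R^{\rm a}=\frac1d .
\]
The associated kernel $S$ is defined by
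\[
\hat S(t,\nu)=\frac1{2\pi\rmi}\oint \rme^{\lambda t}R(\lambda,\nu)\,\rmd\lambda,\qquad
S(t,x)=\frac1{(2\pi)^n}\int_{\R^n}\rme^{\rmi q\cdot x}\hat S(t,\rmi q)\,\rmd q,
\]
where the contour surrounds the spectrum of $A(\nu)$. Thus $R$ is the Laplace transform of $\hat S$. The kernel $S^{\rm p}$ is the fundamental solution of \eqref{e:pde}, and $S^{\rm r}$ is its trace. We add a subscript $A$ when the system varies.

\begin{Lemma}[Parabolic Bounds]\label{l:par}
Let $\mathcal A\subset\mathcal P$ be compact and $P\geq1$. There are $c,C,M>0$ such that, for $A\in\mathcal A$, $|\Re\nu|\leq P$ and $t>0$, the eigenvalues of $A(\nu)$ have real part at most $M-c|\nu|^{2m}$, and
\begin{align}
|\hat S(t,\nu)|&\leq C\rme^{(M-c|\nu|^{2m})t},\label{e:b1}\\
|S(t,x)|&\leq Ct^{-n/2m}\rme^{Mt-|x|}.\label{e:b2}
\end{align}
Moreover, $d(\lambda,\nu)\neq0$ and $|R(\lambda,\nu)|\leq C(1+|\nu|^{2m})^{-1}$ for $\lambda$ in the sector
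\[
\Sigma=\{\Re\lambda\geq M-c|\Im\lambda|\}.
\]
\end{Lemma}

\begin{proof}
Put $w=1+|\nu|^{2m}$. By parabolicity, the eigenvalues satisfy $|\lambda_j|\leq C_0w$ and $\Re\lambda_j\leq C_0-2c_0w$. Each symbol has the form $Q/d$ with $|Q|\leq C(|\lambda|+w)^{N-1}$. Integrating over the boundary of the union of the discs $|\lambda-\lambda_j|<c_0w$ gives \eqref{e:b1}. Shifting the Fourier integral to $\Re\nu=-x/|x|$ gives \eqref{e:b2}. If $M\geq C_0$ and $c\leq c_0/C_0$, then $|\lambda-\lambda_j|$ is bounded below on $\Sigma$ by a multiple of $|\lambda|+w$. This gives the last claim.
\end{proof}

\subsection{Growth Rates and Spreading Speeds}\label{s:2.2}

\begin{Definition}[Growth along Rays]
The growth rate at velocity $v\in\R^n$ is
\[
\rho(v)=\limsup_{t\to\infty}\frac1t\log\sup_{|\xi|\leq1}|S(t,vt+\xi)|\in[-\infty,\infty).
\]
The spreading set is $W=\{v;\ \rho(v)>0\}$. For $n=1$, the spreading speeds are
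\[
s_+=\sup\{s;\ \rho(s)>0\},\qquad \bar s_+=\sup\{s;\ \rho(s)\geq0\},\qquad\text{with }\sup\emptyset=-\infty.
\]
\end{Definition}

The first convention is that of \cite{AHS} and the second that of \cite{HS}. By the continuity proved below, they can differ only if $\rho$ has a local maximum with value zero.

The system $A_v(\nu)=A(\nu)+v\cdot\nu$ has kernel $S(t,vt+\xi)$, so that $\rho_A(v)=\rho_{A_v}(0)$.

\begin{Remark}[Generic Data]\label{r:gen}
For $u_0\in L^1$ supported in the unit ball, the map $u_0\mapsto u(t,vt)$ has norm $\sup_{|\xi|\leq1}|S^{\rm p}(t,vt+\xi)|$. By the uniform boundedness principle, $\limsup_{t\to\infty} t^{-1}\log|u(t,vt)|=\rho^{\rm p}(v)$ for a residual set of such data.
\end{Remark}

\section{Continuity and Uniform Bounds}\label{s:3}

We first show that a bound in a fixed window implies a bound on all of $\R^n$, with a loss that is only exponential in $|x|$. We then deduce the main properties of $\rho$.

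\subsection{From a Window to the Whole Space}

We use the following theorem of Verdier \cite[Cor.\ 5.1]{Ver}: \emph{a morphism $X\to Y$ of complex algebraic varieties is a locally trivial topological fibration over some dense Zariski open subset of $Y$.} Properness is not required. For $A_0\in\mathcal P$ there is therefore a finite set $B\subset\C$ such that
\begin{equation}\label{e:fib}
\{(\lambda,\nu)\in\C^{1+n};\ d_{A_0}(\lambda,\nu)\neq0\}\to\C,\qquad(\lambda,\nu)\mapsto\lambda,
\end{equation}
is a locally trivial fibration over $\C\setminus B$. Continuing integrals by moving their cycles in a fibration is classical \cite{Pham}. What matters here is that the same cycles serve for all nearby systems.

\begin{Lemma}[Window Bounds are Global]\label{l:key}
Let $A_0\in\mathcal P$.
\begin{enumerate}
\item[(i)] For real $r<r'$, there are a neighborhood $\mathcal U$ of $A_0$ and $C>0$ such that every $A\in\mathcal U$ with $\rho_A(0)\leq r$ satisfies
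\begin{equation}\label{e:key}
|S_A(t,x)|\leq C\rme^{r't+C|x|},\qquad t\geq1,\quad x\in\R^n.
\end{equation}
\item[(ii)] For any $B$ as above, $\rho_{A_0}(0)\in\Re B\cup\{-\infty\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: Truncation.} Apply Lemma \ref{l:par} to a compact neighborhood of $A_0$ and choose $L>0$ with $M-\frac c2L^{2m}<r$. Wavenumbers $|q|\geq L$ contribute at most $C\rme^{rt}$ to $S_A(t,x)$ for $t\geq1$ and $x\in\R^n$. Also, $d_A(\lambda,\rmi q)\neq0$ when $|q|=L$ and $\Re\lambda\geq r$.

Let $D=\{q\in\R^n;\ |q|\leq L\}$. Choose $\Lambda>|r|+|r'|+1$ so that the spectra of all $A(\rmi q)$, $q\in D$, lie in $|\lambda|<\Lambda-1$. The contribution of $D$ to $S_A$ is
\begin{equation}\label{e:low}
S^L_A(t,x)=\frac1{2\pi\rmi}\oint_{|\lambda|=\Lambda}\rme^{\lambda t}H_A(\lambda,x)\,\rmd\lambda,\qquad
H_A(\lambda,x)=\int_{\rmi D}\omega,
\end{equation}
where
\[
\omega=(2\pi\rmi)^{-n}\rme^{\nu\cdot x}R_A(\lambda,\nu)\,\rmd\nu_1\wedge\dots\wedge\rmd\nu_n.
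\]
The function $S_A^L$ is entire in $x$. The function $H_A$ is analytic in $|\lambda|>\Lambda-1$, and it is the Laplace transform of $S_A^L$ for large $\Re\lambda$.

\emph{Step 2: Continuation along a chord.} Pick $r''\in(r,r')\setminus\Re B$. Let $\lambda(\tau)$, $0\leq\tau\leq1$, parametrize the chord $I=\{\Re\lambda=r'',\ |\lambda|\leq\Lambda\}$ affinely. Set $h(\tau,q)=\rmi q$ on
\[
E=(\{0\}\times D)\cup([0,1]\times\partial D).
\]
By Step 1,
\begin{equation}\label{e:lift}
d_{A_0}(\lambda(\tau),h(\tau,q))\neq0
\end{equation}
on $E$. The homotopy lifting property of \eqref{e:fib} for the pair $(D,\partial D)$ extends $h$ to a continuous map $[0,1]\times D\to\C^n$ satisfying \eqref{e:lift}. This condition is open, so we may take $h$ smooth without changing it on $E$.

By compactness, there are $\varepsilon>0$ and a neighborhood $\mathcal U$ of $A_0$ such that $|d_A(\lambda,h(\tau,q))|\geq\varepsilon$ whenever $A\in\mathcal U$ and $|\lambda-\lambda(\tau)|<\varepsilon$. For such $A$ and $\lambda$, define
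\[
\tilde H_A(\lambda,x)=\int_Dh(\tau,\cdot)^*\omega .
\]
For fixed $\lambda$, the admissible values of $\tau$ form an interval. Since $\omega$ is closed and $h$ is independent of $\tau$ on $\partial D$, Stokes' theorem shows that the integral does not depend on $\tau$. Hence $\tilde H_A$ is analytic in the $\varepsilon$-neighborhood of $I$, is entire in $x$, and equals $H_A$ near $\lambda(0)$. Since $h$ has compact image,
\begin{equation}\label{e:H}
|\tilde H_A(\lambda,x)|\leq C\rme^{C|x|},\qquad\text{uniformly for }A\in\mathcal U.
\end{equation}

\emph{Step 3: Proof of (i).} Suppose $\rho_A(0)\leq r$, and let $x$ be real with $|x|\leq1$. The Laplace transform of $S^L_A(\cdot,x)$ is then analytic in $\Re\lambda>r$. By the identity theorem, it equals $H_A$ on the part of this half-plane where $|\lambda|>\Lambda-1$, and hence equals $\tilde H_A$ on $I$. In \eqref{e:low} we may therefore replace the arc to the right of $I$ by $I$:
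\[
2\pi\rmi\,S_A^L(t,x)=\int_{|\lambda|=\Lambda,\ \Re\lambda\leq r''}\rme^{\lambda t}H_A(\lambda,x)\,\rmd\lambda
+\int_I\rme^{\lambda t}\tilde H_A(\lambda,x)\,\rmd\lambda .
\]
Both sides are entire in $x$, so the identity holds for all $x$. Now \eqref{e:H} gives \eqref{e:key}.

\emph{Step 4: Proof of (ii).} Suppose that $r''=\rho_{A_0}(0)$ is finite and not in $\Re B$. Carry out Steps 1 and 2 with $r=r''-1$ and $r'=r''+1$. For $|x|\leq1$, the Laplace transform of $S^L_{A_0}$ is analytic in $\Re\lambda>r''$, and $\tilde H_{A_0}$ continues it across $I$. We can thus move the chord to $\Re\lambda=r''-\varepsilon'$ for some $\varepsilon'\in(0,1)$. This gives $\rho_{A_0}(0)\leq r''-\varepsilon'$, a contradiction.
\end{proof}

In particular, enlarging the window of observation does not change $\rho$.

\subsection{Properties of the Growth Rate}

\begin{Theorem}[Continuity in the Frame]\label{t:1}
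The following hold in every dimension and for each of the three kernels.
\begin{enumerate}
\item[(i)] For fixed $A$, the function $\rho:\R^n\to[-\infty,\infty)$ is continuous, and $\rho(v)\leq M-|v|$. As a function of $(A,v)$, it is lower semi-continuous.
\item[(ii)] Let $\mathcal A\subset\mathcal P$ be compact, $V\subset\R^n$ closed, and $r>\sup_{A\in\mathcal A,\,v\in V}\rho_A(v)$. There are $C,\delta>0$ such that
\[
|S_A(t,x)|\leq C\rme^{rt-\delta|x|}\qquad\text{for }A\in\mathcal A,\ t\geq1,\ \operatorname{dist}(x/t,V)\leq\delta.
\]
\item[(iii)] For each real $r$, the function $\max\{\rho,r\}$ is semialgebraic. In particular, $W$ is bounded, open and semialgebraic.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The upper bound follows from \eqref{e:b2}. If $A_j\to A_0$ and $\rho_{A_j}(0)\leq r$, then \eqref{e:key} passes to the limit for every $r'>r$. Hence $\rho_{A_0}(0)\leq r$, which proves lower semi-continuity. If $r'>\rho(v_0)$, then \eqref{e:key} for $A_{v_0}$ gives $\rho(v)\leq r'+C|v-v_0|$. This proves upper semi-continuity in $v$.

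(ii) Let $v_*=2|M-r|+1$. For $|x|\geq v_*t$, the claim follows from \eqref{e:b2} with any $\delta\leq\frac12$. Otherwise there is $v\in V$ with $|x-vt|\leq\delta t$ and $|v|\leq v_*+1$. The corresponding systems $A_v$ lie in a compact set on which the growth rate at the origin is bounded by some $r_0<r$. Fix $r'\in(r_0,r)$ and cover this set by finitely many neighborhoods from Lemma \ref{l:key}. We obtain $|S_A(t,x)|\leq C\rme^{(r'+C\delta)t}$, with $C$ independent of $\delta$. It suffices to take $(C+v_*)\delta\leq r-r'$.

(iii) Apply Verdier's theorem to the projection of $\{(\lambda,v,\nu);\ d(\lambda-v\cdot\nu,\nu)\neq0\}$ onto $(\lambda,v)\in\C^{1+n}$. It is a fibration over $\{b\neq0\}$ for some nonzero polynomial $b(\lambda,v)$. The real $v$ with $b(\cdot,v)\not\equiv0$ form a dense semialgebraic set $\mathcal V$. By Lemma \ref{l:key}(ii), the graph of $\max\{\rho,r\}$ over $\mathcal V$ lies in
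\[
\{(v,y)\in\mathcal V\times\R;\ y=r,\text{ or }y=\Re\lambda\text{ for some root $\lambda$ of }b(\cdot,v)\}.
\]
This set is semialgebraic with finite fibers. By cylindrical decomposition \cite[\S2.3]{BCR}, $\mathcal V$ splits into finitely many connected cells, over each of which the set consists of finitely many disjoint continuous semialgebraic graphs. On each cell, the continuous function $\max\{\rho,r\}$ coincides with one of them. Its graph over $\R^n$ is the closure of its graph over $\mathcal V$, and is therefore semialgebraic.
\end{proof}

\section{One Dimension --- Growth Modes and Pinched Double Roots}\label{s:4}

In this section $n=1$. We characterize $\rho(0)$ by a partial fraction decomposition of $R$, and then compare with the rates of \cite{HS}.

\subsection{Splitting the Symbol}

As a polynomial in $\nu$, $d$ has degree $2mN$ and a constant leading coefficient $d_*\neq0$. For $\lambda\in\Sigma$ it has no imaginary roots. Write
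\[
d=d_*d_-d_+,\qquad R=R_-+R_+ .
\]
Here $d_-$ and $d_+$ are monic and collect the roots in the left and right half-planes, and $R_\mp$ is the sum of the principal parts of $R(\lambda,\cdot)$ at the roots of $d_\mp$. Then $F=d\,R_-$ is a polynomial in $\nu$ of degree less than $2mN$, with coefficients analytic on $\Sigma$.

The Laplace transform of $S$ is
\begin{equation}\label{e:G}
G(\lambda,x)=\frac1{2\pi\rmi}\int_{\rmi\R}\rme^{\nu x}R\,\rmd\nu
=\pm\frac1{2\pi\rmi}\oint\rme^{\nu x}R_\mp\,\rmd\nu\qquad\text{for }\pm x\geq0,
\end{equation}
where the last integral is over a large circle. It is bounded on $\Sigma\times\R$, and $2\pi\rmi\, S=\int_{\partial\Sigma}\rme^{\lambda t}G\,\rmd\lambda$. Cutting off the tip of this contour gives the usual conclusion:
\begin{itemize}
\item[($*$)] If $G(\cdot,x)$ extends analytically to $\Re\lambda>r$, with bounds on compact sets that are uniform for $x$ in a set $X$, then $\sup_{x\in X}|S(t,x)|=\mathrm O(\rme^{r't})$ as $t\to\infty$ for every $r'>r$.
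\end{itemize}

\begin{Lemma}[Continuation of the Splitting]\label{l:split}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $|S(t,x)|\leq C\rme^{rt+\beta x}$ for $t\geq1$ and $x\geq0$, where $\beta\geq-1$. Then $R_-$ extends analytically to $\{\Re\lambda>r,\ \Re\nu>\beta\}$, the coefficients of $F$ extend analytically to $\Re\lambda>r$, and $d\,R_-=F$ continues to hold.
\item[(ii)] We have $\rho(0)\leq r$ if and only if $F$ extends analytically to $\Re\lambda>r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For large $\Re\lambda$ and $\Re\nu$, formula \eqref{e:G} gives
\[
R_-(\lambda,\nu)=\int_0^\infty\!\!\int_0^\infty\rme^{-\lambda t-\nu x}S(t,x)\,\rmd x\,\rmd t .
\]
By the assumption in (i) and by \eqref{e:b2}, the integral converges on the stated domain. The identity $\partial_\nu^{2mN}(d\,R_-)=0$ persists there, which proves (i).

If $\rho(0)\leq r$, then by Lemma \ref{l:key} part (i) applies with any $r'>r$ in place of $r$. Conversely, if $F$ extends, insert $R_-=F/d$ and $R_+=R-F/d$ into \eqref{e:G} and use ($*$).
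\end{proof}

\subsection{Comparison with the Three Criteria}

We recall the definitions of \cite{HS}. Write $A(\partial_x)u=\lambda u$ as a first-order system with matrix $\mathcal M_\lambda$. For large $\Re\lambda$, let $E^{\rm s}_\lambda$ be its stable subspace and $P^{\rm s}_\lambda$ the corresponding spectral projection.

The pointwise growth rate is the infimum of those $r$ for which $P^{\rm s}_\lambda$ extends analytically to $\Re\lambda>r$. The right-sided rate is defined in the same way with $E^{\rm s}_\lambda$, viewed as a map into the Grassmannian. The algebraic rate is the largest real part $\Re\lambda_*$ of a pinched double root. A double root $(\lambda_*,\nu_*)$ is \emph{pinched} if, along some path from $\lambda_*$ on which $\Re\lambda$ increases strictly to $\infty$, two continuous branches of roots start at $\nu_*$ and satisfy $\Re\nu\to+\infty$ and $\Re\nu\to-\infty$, respectively.

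\begin{Proposition}[Three Kernels, Three Criteria]\label{p:dict}
The numbers $\rho^{\rm p}(0)$, $\rho^{\rm r}(0)$ and $\rho^{\rm a}(0)$ are the pointwise, right-sided and algebraic growth rates, respectively.
\end{Proposition}

\begin{proof}
\emph{Pointwise rate.} By \cite[Cor.\ 2.3]{HS}, this rate bounds the growth of compactly supported data in bounded windows, and no smaller rate bounds $S^{\rm p}$ in all bounded windows. It therefore equals $\rho^{\rm p}(0)$, by Remark \ref{r:gen} and Lemma \ref{l:key}.

\emph{Right-sided rate.} Let $\pi_j(\lambda)$ be the sum of the $j$-th powers of the roots of $d_-$. For $R=R^{\rm r}$ and large $|\nu|$,
\[
\frac Fd=R_-=\frac{\partial_\lambda d_-}{d_-}=-\sum_{j\geq1}\frac{\pi_j'(\lambda)}{j}\,\nu^{-j}.
\]
If $F$ extends to a half-plane, then so do the $\pi_j$ and, by Newton's identities, so does $d_-$. Conversely, if $d_-$ extends, then so do $d_+$, by polynomial division, and $F=d_*d_+\partial_\lambda d_-$.

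It remains to compare $d_-$ with $E^{\rm s}_\lambda$. An analytic extension of $E^{\rm s}_\lambda$ is still invariant under $\mathcal M_\lambda$, and the characteristic polynomial of the restriction extends $d_-$. Conversely, suppose that $d_\pm$ extend. For $\lambda\in\Sigma$, the space $E^{\rm s}_\lambda$ is the range of $d_+(\lambda,\mathcal M_\lambda)$. Choose columns of this matrix that form a basis of the range at one such $\lambda$. Their wedge product is analytic in the half-plane and not identically zero. Dividing locally by its zeros gives the extension of $E^{\rm s}_\lambda$.

\emph{Algebraic rate.} Let $R=1/d$ and $\mathbb H=\{\Re\lambda>\rho^{\rm a}(0)\}$. On $\Sigma$, the polynomial $d_+$ divides $F$, and $d_-$ divides $1-F$. Hence $d$ divides $F(1-F)$, and this persists on $\mathbb H$. Every root of $d$ over $\mathbb H$ thus carries a label $F\in\{0,1\}$, which is constant along continuous curves of roots. For large $\Re\lambda$, left roots have label $1$ and right roots have label $0$. So there is no pinched double root over $\mathbb H$.

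Suppose that $\rho^{\rm a}(0)$ is finite and that there is none over $\partial\mathbb H$ either. Fix $\lambda_0\in\partial\mathbb H$ and surround the distinct roots of $d(\lambda_0,\cdot)$ by small disjoint circles. Choose a disc around $\lambda_0$ over which no root meets these circles. Over the half of the disc lying in $\mathbb H$, the number $\frac1{2\pi\rmi}\oint F\,\partial_\nu d/d\ \rmd\nu$ of roots with label $1$ in a given circle is constant. If both labels occurred in one circle, then enumerating the roots continuously along the ray $\lambda_0+[0,\infty)$ would exhibit a pinched double root. So each circle contains only one label.

Now $F/d$ is the sum of the principal parts of $1/d$ at the roots with label $1$. It is therefore given by Cauchy integrals of $1/d$ over fixed circles, and these extend $F$ to the full disc. As $\partial\mathbb H\setminus\Sigma$ is bounded, $F$ extends to a larger half-plane. This contradicts Lemma \ref{l:split}(ii).
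\end{proof}

Together with Theorem \ref{t:1}, this settles the continuity question of \cite[\S8.1]{HS} for both growth rates.

\begin{Corollary}[Continuity on the Line]\label{c:cont}
The pointwise and the right-sided pointwise growth rate of any parabolic system on $\R$ are continuous in the speed of the frame.
\end{Corollary}

\section{Spreading in Anisotropic Systems}\label{s:5}

We now compare localized data with transversely modulated data. Let $n\geq2$, let $e$ be a unit vector, and let $k\in e^\perp$ be real. The one-dimensional system $A_{e,k}(\nu)=A(\nu e+\rmi k)$ is parabolic, with kernel
\begin{equation}\label{e:part}
S_{e,k}(t,x)=\int_{e^\perp}\rme^{-\rmi k\cdot y}S(t,xe+y)\,\rmd y .
\end{equation}
Denote its growth rate by $\rho_{e,k}$ and its speeds by $s_+(e,k)$ and $\bar s_+(e,k)$.

\begin{Theorem}[Projection Formula]\label{t:2}
For each of the three kernels and all $s\in\R$,
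\begin{equation}\label{e:proj}
\max_{v\cdot e=s}\rho(v)=\sup_{k\in e^\perp}\rho_{e,k}(s).
\end{equation}
Consequently $\sup_{v\in W}v\cdot e=\sup_ks_+(e,k)$, and the closed convex hull of $W$ is
\[
\bigcap_{|e|=1}\Big\{v;\ v\cdot e\leq\sup_{k\in e^\perp}s_+(e,k)\Big\}.
\]
\end{Theorem}

\begin{proof}
The maximum exists by Theorem \ref{t:1}(i). Let $r$ exceed it, and apply Theorem \ref{t:1}(ii) with $V=\{v\cdot e=s\}$. This gives $|S(t,(st+\xi)e+y)|\leq C\rme^{rt-\delta|y|}$ for $|\xi|\leq1$ and large $t$. By \eqref{e:part}, $\rho_{e,k}(s)\leq r$ for all $k$.

Conversely, let $r$ exceed the right-hand side of \eqref{e:proj}. We claim that
\[
|S_{e,k}(t,st+\xi)|\leq C\rme^{rt-c|k|^{2m}/2}
\]
for $|\xi|\leq1$ and large $t$, uniformly in $k$. For $|k|\geq L$, with $L$ large, this follows from \eqref{e:b1}. For $|k|\leq L$ it follows from Theorem \ref{t:1}(ii), applied to the compact family $\{A_{e,k};\ |k|\leq L\}$. Inverting \eqref{e:part}, we find $|S(t,(st+\xi)e+y)|\leq C\rme^{rt}$ for all $y\in e^\perp$. Hence $\rho\leq r$ on $\{v\cdot e=s\}$.

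By \eqref{e:proj}, the hyperplane $\{v\cdot e=s\}$ meets $W$ exactly when $\rho_{e,k}(s)>0$ for some $k$. This gives the remaining claims.
\end{proof}

\begin{Remark}[Planar Speeds do not Suffice]
The supremum over $k$ cannot be omitted. For $A(\nu)=1+(\nu-\rmi q_0)\cdot(\nu-\rmi q_0)$, the kernel is $\rme^{t+\rmi q_0\cdot x}$ times the heat kernel, so that $W=\{|v|<2\}$. Yet if $|q_0|>1$ and $e\perp q_0$, the planar problem in the direction $e$ is stable.
\end{Remark}

\section{Spreading in Isotropic Systems}\label{s:6}

We state the main result in Section \ref{s:6.1}, prove it in Section \ref{s:6.2}, and discuss its sharpness in Section \ref{s:6.3}.

\subsection{Strict Selection of Planar Fronts}\label{s:6.1}

We call $A$ \emph{isotropic} if
\begin{equation}\label{e:iso}
A(\gamma\nu)=T(\gamma)A(\nu)T(\gamma)^{-1},\qquad\gamma\in SO(n),
\end{equation}
for a continuous representation $T$ on $\C^N$. In this case $\rho$ is a radial function.

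Fix orthonormal vectors $e,e'$. For $k\geq0$ write $S_k$, $\rho_k$, $s_+(k)$ and $\bar s_+(k)$ for the objects associated with $A_{e,ke'}$. All pairs $(e,e')$ are equivalent under $SO(n)$ if $n\geq3$. If $n=2$ there are two orientations, and what follows applies to each. We set
\[
\rho_k^*(s)=\max_{s'\geq s}\rho_k(s'),\qquad
\sigma(k)=\max\{\Re\lambda;\ d(\lambda,\rmi q)=0,\ q\in\R^n,\ |q|\geq k\}.
\]

\begin{Theorem}[Planar Fronts are Strictly Fastest]\label{t:3}
Let $n\geq2$ and let $A$ be parabolic, isotropic and unstable, that is, $\sigma(0)>0$. The following hold for each of the three kernels.
\begin{enumerate}
\item[(i)] We have $s_+(k)>0$ if $\sigma(k)>0$, and $s_+(k)=-\infty$ otherwise. Likewise, $\bar s_+(k)\geq0$ if $\sigma(k)\geq0$, and $\bar s_+(k)=-\infty$ otherwise.
\item[(ii)] There is $a>0$ such that, for all $0\leq k_1<k_2$,
\[
s_+(k_2)\leq\rme^{-a(k_2^2-k_1^2)}s_+(k_1),\qquad
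\bar s_+(k_2)\leq\rme^{-a(k_2^2-k_1^2)}\bar s_+(k_1).
\]
\item[(iii)] For all $s\geq0$,
\[
\max_{|v|\geq s}\rho(v)=\rho_0^*(s).
\]
In particular, for some $\varepsilon>0$,
\[
\{s_+(0)-\varepsilon<|v|<s_+(0)\}\subset W\subset\{|v|<s_+(0)\}.
\]
\end{enumerate}
\end{Theorem}

By Proposition \ref{p:dict}, Theorem 1 of \cite{HS} is the inequality $\bar s_+(k)\leq\bar s_+(0)$ for the kernel $S^{\rm a}$.

For $S^{\rm p}$, part (iii) describes solutions with compactly supported data. All of them decay exponentially in $|x|\geq st$ when $s>\bar s_+(0)$, by Theorem \ref{t:1}(ii). Along any given ray with speed slightly below $s_+(0)$, generic ones have a positive growth rate, by Remark \ref{r:gen}. Strictness in (ii) also gives a statement about the patterns in the leading edge.

\begin{Corollary}[Only Stripes Reach the Leading Edge]\label{c:stripes}
In the setting of Theorem \ref{t:3}, consider the kernel $S^{\rm p}$. Let $k_0>0$, and let $\Pi$ be the Fourier projection onto transverse wave vectors of length at least $k_0$. For every $s>\rme^{-ak_0^2}\bar s_+(0)$, there are $C,\varepsilon>0$ such that
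\[
\|\Pi u(t)\|_{L^2(\{x\cdot e\geq st\})}\leq C\rme^{-\varepsilon t}\|u(0)\|_{L^2},\qquad t\geq1,
\]
for all solutions of \eqref{e:pde} with $u(0)\in L^2$ supported in $\{x\cdot e\leq0\}$.
\end{Corollary}

\subsection{Changing the Transverse Wavenumber}\label{s:6.2}

The proofs rely on the following comparison. A complex rotation maps the problem with wavenumber $k_1$ to the problem with wavenumber $k_2>k_1$, and it makes every decaying exponential steeper. We use it to construct the Green's function of the second problem from that of the first.

\begin{Proposition}[Comparison]\label{p:comp}
For every $P\geq1$ there is $Z>1$ such that, for $0\leq k_1<k_2\leq P$ and $0\leq s\leq P$,
\begin{equation}\label{e:comp}
\rho^*_{k_2}(\theta s)\leq\max\{\rho^*_{k_1}(s),-P\},\qquad
\theta=\Big(1+\frac{k_2^2-k_1^2}{Z^2}\Big)^{-1/2}.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: Constants.} Apply Lemma \ref{l:par}, with this $P$, to the compact family of one-dimensional systems
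\[
A(\nu e+\rmi ke')+s'\nu,\qquad 0\leq k,s'\leq P.
\]
This gives $M$ and $\Sigma$. Choose $\Lambda>M+1$ so that the closure of the triangle $\{\Re\lambda\geq-P\}\setminus\Sigma$ lies in $|\lambda|<\Lambda-1$. Choose $Z$ so that, for $|\lambda|\leq\Lambda$, all roots $\nu$ of all dispersion relations in the family satisfy
\begin{equation}\label{e:Z}
|\nu|^2+P^2<Z^2 .
\end{equation}

Put $\kappa=(k_2^2-k_1^2)^{1/2}$, $s_1=s$ and $s_2=\theta s$. A superscript $(j)$ will refer to the system $A(\nu e+\rmi k_je')+s_j\nu$. All growth rates are at most $M$, so we may assume that the right-hand side of \eqref{e:comp} is less than $M$. Fix $r$ strictly between the two.

\emph{Step 2: A complex rotation.} The function $\psi(z)=-\sqrt{z^2+\kappa^2}$, with the principal root, maps $\{\Re z<0\}$ conformally onto $\{\Re\nu<0\}\setminus[-\kappa,0)$. Choose an analytic function $\alpha$ on $\{\Re z<0\}$ with
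\[
\psi-k_2=\rme^{\rmi\alpha}(z-k_1).
\]
This is possible because neither $\psi-k_2$ nor $z-k_1$ vanishes there. Since $\psi^2-k_2^2=z^2-k_1^2$, we also have $\psi+k_2=\rme^{-\rmi\alpha}(z+k_1)$. These two identities say that the rotation $\gamma_\alpha$ by the complex angle $\alpha$ in the $(e,e')$-plane maps $ze+\rmi k_1e'$ to $\psi e+\rmi k_2e'$.

For real angles, $T(\gamma_\alpha)=\rme^{\alpha J}$ for some matrix $J$. In this form, \eqref{e:iso} extends to complex angles by analyticity. Put $U(z)=\rme^{\alpha(z)J}$ if $R=R^{\rm p}$, and $U=1$ for the scalar symbols. With
\[
\mu(\lambda,z)=\lambda+s_1z-s_2\psi(z),
\]
we obtain
\begin{equation}\label{e:conj}
d^{(2)}(\lambda,\psi(z))=d^{(1)}(\mu,z),\qquad
R^{(2)}(\lambda,\psi(z))=U(z)R^{(1)}(\mu,z)U(z)^{-1}.
\end{equation}

For $\Re z<0$, $|z|\leq Z$ and $\ell\geq0$,
\begin{equation}\label{e:steep}
\frac{\rmd}{\rmd\ell}\log\Re\sqrt{z^2+\ell}=\frac1{2|z^2+\ell|}\geq\frac1{2(Z^2+\ell)}.
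\end{equation}
The equality is the computation behind the derivative formula for simple double roots in \cite[Lemma 7.8]{HS}; here we apply it to all $z$ at once. Integrating over $0\leq\ell\leq\kappa^2$ gives $|\Re z|\leq\theta|\Re\psi(z)|$. Therefore
\begin{equation}\label{e:mu}
\Re\mu(\lambda,z)\geq\Re\lambda\qquad\text{for }\Re z<0,\ |z|\leq Z.
\end{equation}

\emph{Step 3: A candidate for the Green's function.} Since $r>\rho^*_{k_1}(s)$, Theorem \ref{t:1}(ii) gives $|S^{(1)}(t,\xi)|\leq C\rme^{rt-2\delta\xi}$ for $t\geq1$ and $\xi\geq0$, with some $\delta\in(0,\frac12)$. By Lemma \ref{l:split}(i), $R^{(1)}_-(\mu,z)=F^{(1)}/d^{(1)}$ is meromorphic for $\Re\mu>r$ and $z\in\C$, and it is analytic where $\Re z>-2\delta$. Let
\[
\mathcal D=\{|z|<Z,\ \Re z<-\delta\},\qquad\Omega=\{|\lambda|<\Lambda,\ \Re\lambda>r\}.
\]
For $\lambda\in\Omega$ and $\xi\geq0$, define
\begin{equation}\label{e:Gt}
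\tilde G(\lambda,\xi)=\frac1{2\pi\rmi}\oint_{\partial\mathcal D}
\rme^{\psi(z)\xi}\,U(z)R^{(1)}_-(\mu(\lambda,z),z)U(z)^{-1}\,\psi'(z)\,\rmd z .
\end{equation}
By \eqref{e:mu}, $\Re\mu>r$ on the contour. On its straight part, the integrand is analytic because $\Re z>-2\delta$. On its circular part, $|\psi(z)|^2\geq Z^2-P^2$, so that $d^{(1)}(\mu,z)\neq0$ by \eqref{e:Z} and \eqref{e:conj}. Thus $\tilde G$ is analytic in $\Omega$. Since $\Re\psi<0$, it is bounded on compact subsets of $\Omega$, uniformly in $\xi\geq0$.

\emph{Step 4: Identification.} Let $\lambda\in\Omega$ with $\Re\lambda>M$. Then $\Re\mu>M$ on $\overline{\mathcal D}$, so that $z\mapsto R^{(1)}_+(\mu(\lambda,z),z)$ is analytic there. By Cauchy's theorem, we may replace $R_-^{(1)}$ by $R^{(1)}$ in \eqref{e:Gt}. By \eqref{e:conj}, $\tilde G$ is then the sum of the residues of $\rme^{\nu\xi}R^{(2)}(\lambda,\nu)$ in $\psi(\mathcal D)$.

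We check that $\psi(\mathcal D)$ contains every left root $\nu$ of $d^{(2)}(\lambda,\cdot)$. By Lemma \ref{l:par}, $\Re\nu<-P\leq-\kappa$, so $\nu=\psi(z)$ for some $z$ with $\Re z<0$. By \eqref{e:Z}, $|z|<Z$. Finally, $d^{(1)}(\mu,z)=0$ and $\Re\mu>M$ force $\Re z<-P<-\delta$. Hence $z\in\mathcal D$, and \eqref{e:G} shows that $\tilde G=G^{(2)}$ for these $\lambda$.

The set $\Omega\cap\operatorname{int}\Sigma$ is connected, and $\Omega\cup\operatorname{int}\Sigma$ contains $\{\Re\lambda>r\}$. Thus $\tilde G$ extends $G^{(2)}(\cdot,\xi)$ to this half-plane, and ($*$) applies with $X=[0,\infty)$. We conclude that $\rho_{k_2}(s')\leq r$ for all $s'>\theta s$, and by continuity also for $s'=\theta s$. Letting $r$ decrease to the right-hand side of \eqref{e:comp} completes the proof.
\end{proof}

Since $\rho^*_{k_2}$ is nonincreasing and $P$ is arbitrary, it follows that
\begin{equation}\label{e:mono}
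\rho^*_{k_2}(s)\leq\rho^*_{k_1}(s)\qquad\text{for all }0\leq k_1\leq k_2,\ s\geq0.
\end{equation}
The next lemma explains why nonnegative speeds suffice, even without reflection symmetry.

\begin{Lemma}[Maximal Growth]\label{l:max}
For all $k\geq0$, we have $\rho_k^*(0)=\max_{s\in\R}\rho_k(s)=\sigma(k)$.
\end{Lemma}

\begin{proof}
By isotropy, $\sigma(k)$ is the largest real part of a root $\lambda$ of $d(\lambda,\rmi qe+\rmi ke')$, $q\in\R$. For $r>\sigma(k)$, we have $\hat S_k(t,\rmi q)=\mathrm O(\rme^{rt})$ uniformly for bounded $q$. Together with \eqref{e:b1}, this gives $\rho_k\leq\sigma(k)$.

Conversely, let $r>\rho_k^*(0)$. Let $f=S_k$ for the scalar symbols and $f=\operatorname{tr}S_k$ for $R^{\rm p}$. Since $d(\lambda,\rmi qe+\rmi ke')$ is even in $q$, the function $f$ is even in $x$. Theorem \ref{t:1}(ii) therefore gives $\|f(t,\cdot)\|_{L^1(\R)}=\mathrm O(\rme^{rt})$, and so $\hat f(t,\rmi q)=\mathrm O(\rme^{rt})$. The Laplace transform of $\hat f$ thus has no pole in $\Re\lambda>r$. It equals $1/d$ or $\partial_\lambda d/d$, and every root of $d$ is a pole of both. Hence $\sigma(k)\leq r$.
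\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Part (i) follows from Lemma \ref{l:max} and the continuity of $\rho_k$.

For (ii), choose $P\geq1$ larger than every $k$ with $\sigma(k)\geq0$ and larger than all the corresponding speeds. This is possible by Lemma \ref{l:par}. Since $\sigma$ is nonincreasing, part (i) allows us to assume that both speeds in the inequality under consideration are nonnegative.

For $s=s_+(k_1)$ we have $\rho^*_{k_1}(s)\leq0$. By \eqref{e:comp}, $\rho^*_{k_2}(\theta s)\leq0$, that is, $s_+(k_2)\leq\theta s_+(k_1)$. For $\bar s_+(k_1)<s\leq P$ we have $\rho^*_{k_1}(s)<0$, hence $\rho^*_{k_2}(\theta s)<0$. This gives $\bar s_+(k_2)\leq\theta\bar s_+(k_1)$. Now divide $[k_1^2,k_2^2]$ into $j$ equal parts, apply these inequalities to each part, and let $j\to\infty$. We obtain (ii) with $a=1/(2Z^2)$. For $n=2$, we take the smaller of the constants for the two orientations.

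For (iii), use that $\rho$ is radial, then Theorem \ref{t:2}, and then \eqref{e:mono} for each $e'$:
\[
\max_{|v|\geq s}\rho(v)=\max_{v\cdot e\geq s}\rho(v)=\sup_{k\in e^\perp}\max_{s'\geq s}\rho_{e,k}(s')=\rho_0^*(s).
\]
Thus $\sup_{v\in W}|v|=s_+(0)$. The inclusions follow because $W$ is open, rotation invariant and semialgebraic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stripes}]
By Theorem \ref{t:3}(ii), $s>\bar s_+(k_0)$. By \eqref{e:mono}, there is then $\varepsilon>0$ such that $\rho_{e,k}\leq-2\varepsilon$ on $[s,\infty)$ for all $k\in e^\perp$ with $|k|\geq k_0$. It follows that
\[
|S_{e,k}(t,x)|\leq C\rme^{-\varepsilon t-\delta x},\qquad x\geq st,\quad t\geq1,\quad|k|\geq k_0.
\]
For bounded $k$ this is Theorem \ref{t:1}(ii). For large $k$ it follows from \eqref{e:b1} on the line $\Re\nu=-1$. Each transverse Fourier mode of $u$ is the convolution of $S_{e,k}$ with data supported in $x\leq0$. Its values in $x\geq st$ thus involve only the values of the kernel bounded above. Young's inequality and Plancherel's theorem finish the proof.
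\end{proof}

\subsection{Examples}\label{s:6.3}

\paragraph{Uncoupled Equations.}
The system
\[
u_t=\Delta u+4u,\qquad w_t=4\Delta w+w
\]
is of the type studied in \cite{Hol}. Both components spread with speed $4$. In the frame with speed $5$, however, $(\lambda,\nu)=(0,-1)$ is a pinched double root of $(\nu^2+5\nu+4-\lambda)(4\nu^2+5\nu+1-\lambda)$. So the algebraic and the actual speed can differ in isotropic systems.

\paragraph{Diffusion with Growth.}
For $u_t=\Delta u+u$, we have $s_+(k)=2\sqrt{1-k^2}$ for $k<1$. The quadratic order of the loss in Theorem \ref{t:3}(ii) is therefore optimal.

\paragraph{Viscous Waves.}
For $\epsilon,b,K>0$, consider
\[
u_t=\epsilon\Delta u+w,\qquad w_t=\epsilon\Delta w+b^2(\Delta+K^2)u .
\]
Here $d=(\lambda-\epsilon\,\nu\cdot\nu)^2-b^2(\nu\cdot\nu+K^2)$, and $s_+(k)=-\infty$ for $k\geq K$. Since $1/d$ is an entry of $R^{\rm p}$, and pointwise rates never exceed algebraic rates \cite[Lemma 4.3]{HS}, the two rates agree.

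For $k<K$, put $\beta=\sqrt{K^2-k^2}$. The kernel $S_k^{\rm a}$ is $\rme^{-\epsilon k^2t}$ times the convolution of a heat kernel with the nonnegative function $\frac1{2b}I_0(\beta\sqrt{b^2t^2-x^2})\mathbf 1_{|x|<bt}$, where $I_0$ is the modified Bessel function. Laplace's method gives
\[
\rho_k(s)=-\epsilon k^2+\max_{|y|\leq b}\Big(\beta\sqrt{b^2-y^2}-\frac{(s-y)^2}{4\epsilon}\Big).
\]
Hence $s_+(k)\to b$ for every $k<K$ as $\epsilon\to0$.

The actual speed of a direct sum is the largest of the speeds of its components. Every positive, nonincreasing, right-continuous step function on a bounded interval $[0,K)$ is therefore a pointwise limit of actual speed profiles of isotropic systems. In particular, $a$ cannot be bounded below in terms of the planar speed and the width of the unstable band alone.

\section{Summary and Discussion}\label{s:7}

\subsection{Summary}

The three criteria for pointwise growth are the growth rates of three kernels, and they can be treated together. The table lists where each property is established.
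\begin{center}
\begin{tabular}{lccc}
\toprule
& continuous in frame speed & $k=0$ fastest & speed strictly decreasing\\
\midrule
algebraic & \cite{HS}, Theorem \ref{t:1} & \cite{HS} & Theorem \ref{t:3}\\
pointwise & Corollary \ref{c:cont} & Theorem \ref{t:3} & Theorem \ref{t:3}\\
right-sided & Corollary \ref{c:cont} & Theorem \ref{t:3} & Theorem \ref{t:3}\\
\bottomrule
\end{tabular}
\end{center}
The last column refers to the range of $k$ where the speed is positive. The continuity result of \cite{HS} assumes that there are finitely many double roots, and it allows all coefficients to vary.

\subsection{Why Planar Fronts Win}

Holzer and Scheel note the lack of an intuitive reason for their theorem. Section \ref{s:6.2} suggests one. In an isotropic system, a modulated exponential has a planar counterpart with the same temporal growth and, by \eqref{e:steep}, weaker spatial decay. The envelope of the planar exponential therefore moves faster.

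There is also a reason in physical space, in the spirit of the support theorem for the Radon transform \cite{Hel}. For a smooth, rapidly decaying radial function $f$ on $\R^3$, polar coordinates in \eqref{e:part} give, for $x\geq0$,
\[
f_k(x)=2\pi\int_x^\infty J_0\big(k\sqrt{y^2-x^2}\big)f(y)\,y\,\rmd y
=-\int_x^\infty J_0\big(k\sqrt{y^2-x^2}\big)f_0'(y)\,\rmd y .
\]
The modulated profile at $x$ depends only on the planar profile ahead of $x$.

\subsection{Conclusion}

Localized disturbances in an isotropic parabolic system spread at the planar speed, and transverse modulations fall behind at a definite rate. Without isotropy, the one-dimensional speeds determine the convex hull of $W$, although $W$ itself need not be convex. All of these results are linear. They do not address pushed fronts, nor the secondary instabilities that may turn stripes into other patterns behind the leading edge.

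\end{document}
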